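\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\XX}{\mathbb X}
\newcommand{\RR}{\mathbb R}
\newcommand{\co}{\mathcal O}
\newcommand{\ca}{\mathcal A}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Minimal traps and the finiteness of topological attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pinheiro's theorem on the existence, finiteness
and structure of topological attractors for non-singular maps whose open sets
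spread over balls of a uniform radius. The attractors are the minimal closed
forward invariant sets with nonempty interior, and they are read off from a
finite cover of the space. The same step, with the closures omitted, gives
their strongly transitive parts.

We prove the theorem in full, also for maps defined only on an open dense set,
together with its companions on transitive maps and on a measure-theoretic
criterion for finiteness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An attractor describes the limit sets of many orbits at once. In Milnor's
topological version of this notion \cite{Mi}, ``many'' is meant in the sense of
Baire category. One would like to know when finitely many attractors account
for the generic orbit. This is the topological counterpart of the finiteness
question in Palis' conjecture \cite{Pa}. One would also like to understand time
averages along generic orbits, although they often fail to converge \cite{Ta}.

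Pinheiro \cite{Pi} answered both questions for non-singular maps such that the
forward orbit of every open set is dense in some ball of a fixed radius
$\delta$. This is Theorem~C of \cite{Pi}, and it extends the result called
Theorem~A in earlier versions of that paper. His proof develops an ergodic
formalism for Baire category. Minkov, Okunev and Shilin \cite{MOS} gave a
shorter proof of the earlier statement for open maps. Both proofs study generic
points first and obtain the attractors as their limit sets.

Here we find the attractors first. Call a forward invariant set with nonempty
interior a \emph{trap}, and cover the space by finitely many balls of radius
$\delta/2$. A closed trap contains a $\delta$-ball, hence a ball of the cover,
hence the orbit closure of that ball. There are finitely many such orbit
closures, and the minimal ones are the attractors. Their properties follow from
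minimality in a few lines each.

\section{Statement of main results}\label{SecStatement}

Throughout, $(\XX,d)$ is a nonempty compact metric space, $\XX_0\subset\XX$ is
open and dense, and $f:\XX_0\to\XX$ is continuous and
\textbf{\emph{non-singular}}, which means that preimages of meager sets are
meager. Theorems A, B and C of \cite{Pi} are the case $\XX_0=\XX$ of the
theorems below, and the reader may keep that case in mind.

We write $E\sim F$ when $E\triangle F$ is meager. A property holds
\textbf{\emph{generically}} on $E$ if it fails only on a meager subset of $E$,
and $F$ is \textbf{\emph{residual in}} $E$ if $E\setminus F$ is meager. The
domain of $f^n$ is open, and its complement
$\bigcup_{k<n}f^{-k}(\XX\setminus\XX_0)$ is meager. Thus the set
$\widetilde\XX$ of points with all iterates defined is a dense $G_\delta$. We
let $f^n(E)$ be the image of the part of $E$ where $f^n$ is defined, and put
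$$
\co^+_N(E)=\bigcup_{n\ge N}f^n(E),\qquad \co^+(E)=\co_0^+(E),\qquad
\co^-(E)=\bigcup_{n\ge0}f^{-n}(E).
$$
A set $E$ is \textbf{\emph{forward invariant}} if $f(E)\subset E$. Its closure
is then forward invariant too. In this case $f|_E$ is
\textbf{\emph{transitive}} if $\co^+(U)$ is dense in $E$ for every nonempty
relatively open $U\subset E$, and \textbf{\emph{strongly transitive}} if
$\co^+(U)=E$ for every such $U$.

For $\varphi:\XX\to\RR$, $U\subset\XX$ and $x\in\widetilde\XX$, let
$$
\varphi_n(x)=\frac1n\sum_{k=0}^{n-1}\varphi(f^k(x)),\qquad
\varphi^*(x)=\limsup_{n\to\infty}\varphi_n(x),\qquad
\tau_x(U)=(\mathbf 1_U)^*(x).
$$
The first theorem concerns these upper averages.

\begin{maintheorem}\label{ThmA}
Let $f$ be transitive. For every bounded Borel function $\varphi$, the function
$\varphi^*$ is generically constant on $\XX$. In particular, so is
$x\mapsto\tau_x(U)$ for every Borel set $U$.
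\end{maintheorem}

Let $\omega_f(x)$ be the set of limit points of the sequence $(f^n(x))_n$, with
$\omega_f(x)=\emptyset$ for $x\notin\widetilde\XX$. The \textbf{\emph{basin}}
of $A$ is $\beta_f(A)=\{x\,;\,\omega_f(x)\subset A\}$.\footnote{Section~4 of
\cite{Pi} removes the points of $\XX\setminus\widetilde\XX$ from all basins.
This changes each basin by a meager set, and changes nothing when
$\XX_0=\XX$.} A compact set $A$ is a \textbf{\emph{topological attractor}} if
neither $\beta_f(A)$ nor any set $\beta_f(A)\setminus\beta_f(A')$, with
$A'\subsetneq A$ compact, is meager.

\begin{maintheorem}\label{ThmB}
Suppose that a Borel probability measure $\mu$ and a constant $c>0$ satisfy
$\mu\big(\bigcup_{n\ge0}\inte f^n(B)\big)\ge c$ for every open ball $B$. Then
there are topological attractors $A_1,\dots,A_\ell$, with $\ell\le 1/c$, whose
basins cover a residual set. For each $j$:
\begin{enumerate}[(1)]
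\item $\omega_f(x)=A_j$ generically on $\beta_f(A_j)$;
\item $\varphi^*$ is generically constant on $\beta_f(A_j)$, for every bounded
Borel function $\varphi$;
\item $x\mapsto\tau_x(U)$ is generically constant on $\beta_f(A_j)$, for every
Borel set $U$.
\end{enumerate}
\end{maintheorem}

A point is \textbf{\emph{nonwandering}} if each of its neighborhoods $U$ meets
$\co_1^+(U)$, and $\Omega(f)$ is the set of these points. The map $f|_A$ has
\textbf{\emph{sensitive dependence on initial conditions}} if, for some $r>0$,
we have $\sup_n\diam f^n(U)\ge r$ for all nonempty relatively open $U\subset A$.
A point $x$ has \textbf{\emph{historic behavior}} if $\varphi_n(x)$ diverges
for some continuous $\varphi$. The main theorem is the following.

\begin{maintheorem}\label{ThmC}
Suppose that, for some $\delta>0$ and every nonempty open set $U\subset\XX$,
\begin{equation}\tag{H}\label{H}
\overline{\co^+(U)}\text{ contains an open ball of radius }\delta.
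\end{equation}
Then there are topological attractors $A_1,\dots,A_\ell$ whose basins cover an
open dense set. For each $j$:
\begin{enumerate}[(i)]
\item items (1), (2) and (3) of Theorem~\ref{ThmB} hold;
\item $f|_{A_j}$ is transitive;
\item $A_j=\overline{\inte A_j}$, and $A_j$ contains an open ball of radius
$\delta$;
\item $\Omega(f)\setminus(A_1\cup\dots\cup A_\ell)$ is nowhere dense.
\end{enumerate}
Suppose in addition that, for every nonempty open set $U\subset\XX$,
\begin{equation}\tag{H$'$}\label{Hs}
\co^+(U)\text{ contains an open ball of radius }\delta.
\end{equation}
Then each $A_j$ has a forward invariant subset $\ca_j$ with these properties:
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item $\overline{\inte\ca_j}=A_j$, and $f|_{\ca_j}$ is strongly transitive;
\item either $\omega_f(x)=A_j$ for all $x\in\ca_j\cap\widetilde\XX$, or
$f|_{A_j}$ has sensitive dependence on initial conditions;
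\item if $\ca_j$ contains two distinct periodic orbits, then historic behavior
is generic on $\beta_f(A_j)$.
\end{enumerate}
\end{maintheorem}

Section~4.2 of \cite{Pi} has a more detailed version of Theorem~\ref{ThmC}. Its
further assertions are proved in Remark~\ref{RemTech}. We do not treat
Theorems D--G of \cite{Pi}.

The proof of Theorem~\ref{ThmC} in \cite{Pi} obtains ergodic components from a
superadditive set function and Zorn's lemma. It then shows that two measurable
maps into the space of compact subsets of $\XX$ are generically constant on each
component. The proof in \cite[Section~3]{MOS} covers open maps and all items
except those on time averages. It applies the semicontinuity lemma to
$x\mapsto\overline{\co^+(\{x\})}$, passes to limits of $\delta$-balls several
times, and builds separate sets for (v) and (vi). None of these steps is needed
here. The only results we quote are Baire's theorem and the fact that every
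Borel set differs from an open set by a meager set
\cite[Proposition~8.22]{Ke}.

Several ingredients are borrowed. The closest precedent for our method is the
proof of (v) in \cite{MOS}, which uses the forward orbits of a finite cover of
an attractor that has already been constructed. What we add is that a finite
cover produces the attractors themselves, and that minimality then does the
remaining work. Lemma~\ref{LemZeroOne} is the topological zero-one law
\cite[Theorem~8.46]{Ke}, in essentially the non-invertible form found in
\cite{Pi}. Lemma~\ref{LemInterior} is standard and appears in the appendix of
\cite{Pi}. Our argument for (iv) is close to that of \cite{MOS}, the one for
(vi) to those of \cite{Pi,MOS}, and the one for (vii) is the usual Baire
argument for historic behavior \cite{Ta,CV}.

\subsection{Organization of the text}
Section~\ref{SecErg} proves the zero-one law. Section~\ref{SecAtt} constructs
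the attractors, and Section~\ref{SecProofs} deduces the three theorems. The
Appendix contains one short lemma on images of open sets.

\section{Baire ergodicity}\label{SecErg}

\begin{Definition}
A nonempty open set $W$ is \textbf{\emph{indecomposable}} if
$\overline{\co^+(U)}\cap\overline{\co^+(V)}$ has nonempty interior for all
nonempty open sets $U,V\subset W$.
\end{Definition}

\begin{Lemma}[Zero-one law]\label{LemZeroOne}
Let $W$ be indecomposable and let $E$ be a Borel set with $f^{-1}(E)\sim E$.
Then $W\cap E$ or $W\setminus E$ is meager.
\end{Lemma}

\begin{proof}
Put $E'=\XX\setminus E$. By non-singularity, $f^{-n}(E)\sim E$ and
$f^{-n}(E')\sim E'$ for all $n$. If the lemma fails, then $E$ and $E'$ are
residual in nonempty open subsets $U$ and $V$ of $W$, respectively. One of
$E,E'$ is residual in some nonempty open set
$G\subset\overline{\co^+(U)}\cap\overline{\co^+(V)}$, and by symmetry we may
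assume it is $E$. For some $n$, the open set $V\cap f^{-n}(G)$ is nonempty. Both
$E'$ and $f^{-n}(E)\sim E$ are residual in it, which contradicts Baire's
theorem.
\end{proof}

\begin{Corollary}\label{CorAverages}
If $W$ is indecomposable and $\varphi$ is a bounded Borel function, then
$\varphi^*$ is generically constant on $W$.
\end{Corollary}

\begin{proof}
We have $\varphi^*\circ f=\varphi^*$ on $\widetilde\XX$, so the Borel set
$E_t=\{x\in\widetilde\XX\,;\,\varphi^*(x)>t\}$ satisfies $f^{-1}(E_t)=E_t$. Let
$\gamma$ be the supremum of those $t$ for which $W\setminus E_t$ is meager.
Generically on $W$, we have $\varphi^*>t$ for all rational $t<\gamma$ and, by
Lemma~\ref{LemZeroOne}, $\varphi^*\le t$ for all rational $t>\gamma$.
\end{proof}

\section{Topological attractors}\label{SecAtt}

\subsection{Minimal traps}

\begin{Definition}
A \textbf{\emph{trap}} is a forward invariant set with nonempty interior. A
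\textbf{\emph{minimal trap}} contains no other trap. A \textbf{\emph{minimal
closed trap}} is a closed trap that contains no other closed trap.
\end{Definition}

For example, if $U$ is open and nonempty, then $\co^+(U)$ and its closure are
traps. The next proposition is the only place where the uniform radius $\delta$
is used.

\begin{Proposition}\label{PropFinite}
Under \eqref{H}, there are finitely many minimal closed traps, and every closed
trap contains one of them. Under \eqref{Hs}, every trap contains a minimal trap.
\end{Proposition}

\begin{proof}
Cover $\XX$ by open balls $B_1,\dots,B_k$ of radius $\delta/2$. An open ball of
radius $\delta$ contains any $B_i$ that contains its center. A closed trap $T$
contains $\overline{\co^+(\inte T)}$. By \eqref{H} it contains some $B_i$, and
therefore one of the closed traps
$$\overline{\co^+(B_1)},\ \dots,\ \overline{\co^+(B_k)}.$$
So the minimal closed traps are exactly the minimal members of this finite list,
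and every closed trap contains one. For the second assertion, omit the closures
and use \eqref{Hs}.
\end{proof}

We now use that the image of a nonempty open set under $f^n$ has nonempty and
dense interior (Lemma~\ref{LemInterior} in the Appendix).

\begin{Lemma}\label{LemTail}
Let $T$ be a trap and let $U$ be an open set that meets $\co^-(\inte T)$. Then
$T\cap\co_N^+(U)$ is a trap for every $N\ge0$.
\end{Lemma}

\begin{proof}
This set is forward invariant. Choose $m$ such that
$V=U\cap f^{-m}(\inte T)$ is nonempty. Then the set contains $f^{m+N}(V)$, which
has nonempty interior.
\end{proof}

\begin{Proposition}\label{PropMinimal}
Let $A$ be a minimal closed trap and $W=\co^-(\inte A)$.
\begin{enumerate}[(a)]
\item Every trap $T\subset A$ satisfies $\overline{\inte T}=A$.
\item If an open set $U$ meets $W$, then $A\subset\overline{\co_N^+(U)}$ for all
$N$. In particular, $W$ is indecomposable.
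\item $W\subset\beta_f(A)$, and $\omega_f(x)=A$ generically on $W$.
\item $W\cap\Omega(f)\subset A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) By minimality, $\overline{\co^+(\inte T)}=A$. By Lemma~\ref{LemInterior},
each $f^n(\inte T)$ lies in the closure of its interior, and hence in
$\overline{\inte T}$.

(b) Apply (a) to the trap $A\cap\co_N^+(U)$ given by Lemma~\ref{LemTail}.

(c) An orbit starting in $W$ enters $A$ and does not leave it, so
$W\subset\beta_f(A)$. Let $V$ range over a countable base of nonempty open
subsets of $\inte A$. By (b), each open set $\bigcup_{n\ge N}f^{-n}(V)$ is dense
in $W$. So generically on $W$ the orbit of $x$ visits every $V$ infinitely
often, and then $\omega_f(x)\supset\overline{\inte A}=A$.

(d) Let $x\in W\setminus A$, with $f^m(x)\in\inte A$. The point $x$ is not
periodic, because a periodic orbit that meets $A$ lies in $A$. Hence a small
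neighborhood $U$ of $x$ is disjoint from $f(U),\dots,f^m(U)$ and from $A$, and
satisfies $f^m(U)\subset A$. All later images of $U$ lie in $A$, so
$x\notin\Omega(f)$.
\end{proof}

\subsection{Basins of attraction}

\begin{Lemma}\label{LemBasins}
Let $W_1,\dots,W_\ell$ be indecomposable open sets with dense union. Suppose
that $\omega_f(x)=A_j$ generically on $W_j$, and that $A_i\not\subset A_j$ for
$i\ne j$. Then each $A_j$ is a topological attractor, $\beta_f(A_j)\sim W_j$,
and items (1)--(3) of Theorem~\ref{ThmB} hold.
\end{Lemma}

\begin{proof}
The sets $R_i=\{x\in W_i\,;\,\omega_f(x)=A_i\}$ have residual union. The basin
$\beta_f(A_j)$ contains $R_j$ and misses every other $R_i$. So
$\beta_f(A_j)\sim R_j\sim W_j$. This gives (1), and Corollary~\ref{CorAverages}
gives (2) and (3). If $A'\subsetneq A_j$, then
$\beta_f(A_j)\setminus\beta_f(A')$ contains $R_j$, which is not meager.
\end{proof}

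\section{Proofs of the main theorems}\label{SecProofs}

\begin{proof}[\bf Proof of Theorem~\ref{ThmA}]
Transitivity makes $\XX$ indecomposable, so Corollary~\ref{CorAverages} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThmC}]
Let $A_1,\dots,A_\ell$ be the minimal closed traps
(Proposition~\ref{PropFinite}), and put $W_j=\co^-(\inte A_j)$. If $U$ is open
and nonempty, then $\overline{\co^+(U)}$ contains some $A_j$, so $U$ meets
$W_j$. Thus the open set $\bigcup_jW_j$ is dense. By minimality, no $A_i$ is
contained in another $A_j$. Proposition~\ref{PropMinimal}(b),(c) and
Lemma~\ref{LemBasins} now give the first assertion and (i), together with
$\beta_f(A_j)\sim W_j$.

From here on we write $A=A_j$ and $W=W_j$, and (a)--(d) refer to
Proposition~\ref{PropMinimal}.

\smallskip
\emph{Items (ii)--(iv).} By (a), $A=\overline{\inte A}$, and \eqref{H} applied
to $\inte A$ completes (iii). Every nonempty relatively open subset of $A$
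therefore contains a nonempty open subset of $\inte A\subset W$, and (b) gives
(ii). By (d), the set in (iv) lies in the closed nowhere dense set
$\XX\setminus\bigcup_iW_i$.

\smallskip
\emph{Item (v).} Assume \eqref{Hs}, and let $\ca=\ca_j$ be a minimal trap
contained in $A$. By (a), $\overline{\inte\ca}=A$. Hence an open set $U$ that
meets $W$ also meets $\co^-(\inte\ca)$, by (b). So $\ca\cap\co_N^+(U)$ is a trap,
by Lemma~\ref{LemTail}, and minimality gives
\begin{equation}\label{EqCover}
\ca\subset\co_N^+(U)\quad\text{for all $N\ge0$ and all open sets $U$ meeting $W$.}
\end{equation}
Every nonempty relatively open subset of $\ca$ contains a nonempty open subset
of $\inte\ca\subset W$. Thus $f|_\ca$ is strongly transitive.

\smallskip
\emph{Item (vi).} Suppose that $x\in\ca\cap\widetilde\XX$ and
$q\in A\setminus\omega_f(x)$, and put $r=d(q,\omega_f(x))>0$. Let $U$ be a
nonempty relatively open subset of $A$. It contains a nonempty open subset of
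$W$. By \eqref{EqCover} and (c), there are $y,z\in U$ with
$\omega_f(y)=\omega_f(x)$ and $\omega_f(z)=A$. Along a sequence of times $n$ we
have $f^n(z)\to q$, while $f^n(y)$ approaches $\omega_f(x)$. Therefore
$\sup_n\diam f^n(U)\ge r$.

\smallskip
\emph{Item (vii).} Let $p,q\in\ca$ lie on distinct periodic orbits. Take a
continuous $\varphi$ equal to $1$ on the orbit of $p$ and to $0$ on the orbit of
$q$. Each $\varphi_n$ is defined and continuous on an open set. So the sets
$$
\bigcup_{n\ge N}\{\varphi_n>2/3\}\qquad\text{and}\qquad
\bigcup_{n\ge N}\{\varphi_n<1/3\}
$$
are open. They contain $\co^-(\{p\})$ and $\co^-(\{q\})$, respectively, so they
are dense in $W$ by \eqref{EqCover}. Generically on $W\sim\beta_f(A)$, a point
lies in both sets for every $N$, and its averages diverge.
\end{proof}

\begin{Remark}\label{RemTech}
The additional assertions in Section~4.2 of \cite{Pi} follow at once, with $W_j$
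in the role of the set called $U_j$ there.
\begin{enumerate}[(1)]
\item The $W_j$ are disjoint, by (c). Since $f^{-1}(W_j)$ is open and, by (b),
dense in $W_j$, we have $f^{-1}(W_j)\sim W_j$. By Lemma~\ref{LemZeroOne}, every
Borel set $E\subset W_j$ with $f^{-1}(E)\sim E$ is meager or residual in $W_j$.
That is, $W_j$ is a \emph{Baire ergodic component}.
\item Let $\Omega_f(x)=\bigcap_{U,N}\overline{\co_N^+(U)}$, where $U$ ranges
over the open neighborhoods of $x$. By (b), $\Omega_f(x)\supset A_j$ for
$x\in\overline{W_j}$. Equality holds for $x\in W_j$, because an iterate of $f$
maps a neighborhood of $x$ into $A_j$.
\item Under \eqref{Hs}, the set
$\alpha_f(x)=\bigcap_N\overline{\bigcup_{n\ge N}f^{-n}(\{x\})}$ contains
$\overline{W_j}\supset A_j$ for every $x\in\ca_j$, by \eqref{EqCover}.
\end{enumerate}
Moreover $f(\ca_j)=\ca_j$, as in the formulation in \cite{MOS}, because
$f(\ca_j)$ is a trap contained in $\ca_j$.
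\end{Remark}

In Theorem~\ref{ThmB} we replace minimal traps by a largest disjoint family of
traps. Theorem~\ref{ThmC} does not depend on this argument.

\begin{proof}[\bf Proof of Theorem~\ref{ThmB}]
By hypothesis, $\mu(\inte T)\ge c$ for every trap $T$. So we can choose traps
$T_1,\dots,T_\ell$ with pairwise disjoint interiors and with $\ell\le1/c$ as
large as possible. Put $W_j=\co^-(\inte T_j)$.

If $U$ is open and nonempty, then $\co^+(U)$ meets some $\inte T_j$, or else we
could add it to the family. Thus $\bigcup_jW_j$ is dense. Any two traps inside
$T_j$ have intersecting interiors, or else we could replace $T_j$ by both. By
Lemma~\ref{LemTail}, $W_j$ is therefore indecomposable. The $W_j$ are disjoint.
Indeed, if $V=f^{-m}(\inte T_i)\cap f^{-n}(\inte T_j)$ is nonempty, then
$f^{m+n}(V)\subset T_i\cap T_j$ has nonempty interior, so $i=j$.

For each $V$ in a countable base of $\XX$, apply Lemma~\ref{LemZeroOne} to the
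invariant Borel set of points that visit $V$ infinitely often. Generically on
$W_j$, all points visit the same basic sets infinitely often, and so have the
same $\omega$-limit set. Call it $A_j$.

By Lemma~\ref{LemBasins}, it remains to show that $A_i\not\subset A_j$ for
$i\ne j$. Let $K_\varepsilon$ be the closed $\varepsilon$-neighborhood of $A_i$.
The closed sets
$\XX\setminus\bigcup_{n\ge N}f^{-n}(\XX\setminus K_\varepsilon)$, $N\ge0$, cover
$W_i$ up to a meager set. So one of them contains a nonempty open set
$U\subset W_i$, that is, $\co_N^+(U)\subset K_\varepsilon$. By
Lemma~\ref{LemTail}, $K_\varepsilon\cap T_i$ contains a trap, whence
$\mu(K_\varepsilon\cap\inte T_i)\ge c$. Letting $\varepsilon\to0$, we see that
$A_i$ meets $\inte T_i$. If $A_i\subset A_j$, then generically the orbits
starting in $W_j$ enter $\inte T_i$. So $W_j$ meets $W_i$, and $i=j$.
\end{proof}

\section{Appendix}

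\subsection{Images of open sets}

\begin{Lemma}\label{LemInterior}
If $U$ is a nonempty open set and $n\ge0$, then $\inte f^n(U)$ is nonempty and
dense in $f^n(U)$.
\end{Lemma}

\begin{proof}
The domain of $f^n$ is dense, so $f^n(U)\ne\emptyset$. Let $V$ be an open set
that meets $f^n(U)$. The nonempty open set $U\cap f^{-n}(V)$ contains a closed
ball $K$ of positive radius. The compact set $f^n(K)$ is not meager, since its
preimage under $f^n$ contains $K$. So it has an interior point, and this point
lies in $V\cap\inte f^n(U)$.
\end{proof}

\end{document}
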